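\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On an Ordinal Gleason Theorem and Quantum Likelihood Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Given a weak order on the rays of a real or complex Hilbert space of dimension at least three, we ask when it is induced by a self-adjoint operator. We prove that two conditions are necessary and sufficient: the order is continuous, and in every plane it is reversed by orthogonal complementation. The core is dimension three, where no additive representation theorem is available. As a consequence, Gleason's theorem for continuous frame functions holds with an arbitrary Chisini mean in place of the sum. We apply the result to the representation problem of Lehrer and Shmaya (2006): every continuous quantum likelihood order compares events of equal dimension by the Born rule.
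\end{abstract}

\section{Introduction}

Gleason's theorem \cite{Gl} can be read as a statement about means. Let $f$ be a bounded function on the rays of a Hilbert space $H$ of finite dimension $n\geq3$. If the arithmetic mean of $f(e_1),\dots,f(e_n)$ is the same for all orthonormal bases, then $f(a)=\ip{Qa}{a}$ for a self-adjoint $Q$. This is the mathematical source of the Born rule.

Following Chisini \cite{Ch}, any $T:\R^n\to\R$ which is continuous and strictly increasing in each variable defines a mean $\mathfrak m$ through $T(x_1,\dots,x_n)=T(\mathfrak m,\dots,\mathfrak m)$. Suppose that this mean of $f$ does not depend on the basis. If $T(x)=\sum_iG(x_i)$, we can apply Gleason's theorem to $G\circ f$. For a general $T$ there is nothing to add up, but one ordinal property survives: when two vectors of a basis are rotated in their plane, $f$ moves in opposite directions on them. We show that, for continuous $f$, this property alone yields the quadratic form.

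\medskip

The question comes from the subjective approach to quantum probability. Lehrer and Shmaya \cite{LS} consider an agent who only ranks subspaces by likelihood, subject to de Finetti's axiom, negation and monotonicity. They derive the Born rule for pure states and for the uniform state, and they construct a discontinuous order on the rays of $\R^3$ which comes from no state. They leave open whether continuity restores the representation \cite[Section 7.1]{LS}. They also show that every order on the rays of $\R^3$ with the reversal property extends to a ranking of all subspaces obeying their axioms \cite[Section 6]{LS}. Their question therefore contains the following one.

\begin{quote}
Is every continuous order on rays with the reversal property induced by a quadratic form?
\end{quote}

Theorem \ref{main} answers yes, in every dimension from three on. Section \ref{sec:app} draws the consequences for subspaces of any dimension.

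\medskip

The normalization in our final gluing argument follows that of Doldi and Maggis \cite{DM} for conditional Chisini means. They turn a sure-thing property and continuity into a cardinal representation on small configurations, normalize it so that uniqueness forces these representations to agree, and obtain one signed measure. Their small configurations are finite partitions, handled by Debreu's theorem \cite{De60} on products with three essential factors. Ours are real three-dimensional subspaces, which carry no such product. Most of the work goes into a substitute for Debreu's theorem, Theorem \ref{three}. We solve a Chisini-type equation on each plane, extract a Lipschitz scale from its solution, and show by an integral identity that level sets are convex.

Earlier representation results need either more room or stronger axioms. Comparative probabilities on projections were studied by Ochs \cite{Oc}. Mutangadura \cite{Mu92,Mu96} represented the continuous ones on infinite dimensional spaces, and on von Neumann algebras without a finite type I summand, which excludes matrix algebras. In finite dimension, \cite[Section 2]{LS} and Fritz and Leifer \cite{FL} use cancellation or Archimedean conditions involving arbitrarily many comparisons at once. Our algebraic hypothesis involves two comparisons in one plane.

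We borrow the passage to real subspaces from Gleason, and a descent argument from Piron \cite{Pi} (see also \cite{CKM}). The first step of Lemma \ref{extrema} is a local version of an observation on global extrema in \cite[Section 5]{LS}. The identity in Proposition \ref{noalt} is related to the rigidity of four families of lines in web geometry \cite{BB}. Gleason's theorem itself is not used.

\section{Notations and preliminaries}

Let $H$ be a real or complex Hilbert space and $\PP(H)$ its set of rays, with the norm topology. We denote a ray and a unit vector spanning it by the same letter. A \emph{plane} is a two-dimensional subspace. For a ray $a$ in a plane $V$, we write $J_Va$, or simply $Ja$, for the ray of $V$ orthogonal to $a$. The orthogonal projection on a subspace $A$ is $P_A$.

\begin{definition}
For a weak order (a complete and transitive relation) $\preceq$ on $\PP(H)$ we consider the following properties.
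\begin{description}
\item[(Re)] For every plane $V$ and all rays $a,b$ in $V$, $a\preceq b$ if and only if $J_Vb\preceq J_Va$.
\item[(Co)] For every ray $b$, the sets $\{a\mid a\prec b\}$ and $\{a\mid b\prec a\}$ are open.
\end{description}
A real function on $\PP(H)$ satisfies (Re) if the order it induces does.
\end{definition}

In finite dimension, (Co) holds exactly when the order is induced by a continuous function \cite{De54}. For a bounded self-adjoint $Q$, let $\preceq_Q$ be the order induced by $q(a)=\ip{Qa}{a}$.

\begin{proposition}\label{easy}
The order $\preceq_Q$ satisfies (Re) and (Co). If $\dim H<\infty$ and $\preceq_{Q'}$ coincides with $\preceq_Q$, then $Q'=\alpha Q+\beta I$ with $\alpha>0$.
\end{proposition}
\begin{proof}
The sum $q(a)+q(J_Va)$ depends only on $V$, which gives (Re), and (Co) is clear. For uniqueness we may assume that $Q$ is not scalar, and write $q'=\phi\circ q$ with $\phi$ strictly increasing. Let $p,r$ be eigenvectors for the largest and smallest eigenvalues of $Q$. They are extremal for $q'$, hence eigenvectors of $Q'$. On their span both forms are affine in $|\ip{\cdot}{p}|^2$, and $q$ takes all its values there. So $\phi$ is affine.
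\end{proof}

\section{Statement of the main result}\label{sec:main}

\begin{theorem}\label{main}
Let $H$ be a real or complex Hilbert space with $\dim H\geq3$. A weak order on $\PP(H)$ satisfies (Re) and (Co) if and only if there is a bounded self-adjoint $Q$ such that
\[a\preceq b\quad\Longleftrightarrow\quad\ip{Qa}{a}\leq\ip{Qb}{b}.\]
The operator $Q$ is unique up to $Q\mapsto\alpha Q+\beta I$ with $\alpha>0$.
\end{theorem}

\begin{remark}
In $\R^2$ the function $\cos6\theta$ satisfies (Re) and (Co), so the bound on the dimension is sharp. Property (Co) cannot be dropped, even for orders induced by a real function \cite[Section 6]{LS}.
\end{remark}

\begin{corollary}\label{chisini}
Let $3\leq n=\dim H<\infty$, let $f:\PP(H)\to\R$ be continuous, and let $T:\R^n\to\R$ be strictly increasing in each variable. If $T(f(e_1),\dots,f(e_n))$ is the same for all ordered orthonormal bases, then $f(a)=\phi(\ip{Qa}{a})$ with $Q$ self-adjoint and $\phi$ strictly increasing.
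\end{corollary}

\section{Likelihood orders on subspaces}\label{sec:app}

In this section $3\leq\dim H<\infty$. A \emph{state} is a positive semidefinite operator of trace one.

\begin{definition}[\cite{LS}]
A weak order on the subspaces of $H$ is a \emph{likelihood order} if $\{0\}\prec H$ and, for all subspaces $A,B,C$:
\begin{enumerate}[(i)]
\item if $C\perp A$ and $C\perp B$, then $A\preceq B\Leftrightarrow A+C\preceq B+C$;
\item $A\preceq B$ implies $B^\perp\preceq A^\perp$;
\item $\{0\}\preceq A$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{likelihood}
Let $\preceq$ be a likelihood order whose restriction to rays satisfies (Co). Then there is a state $\rho$ such that
\begin{equation}\label{born}
A\preceq B\quad\Longleftrightarrow\quad\tr(\rho P_A)\leq\tr(\rho P_B)
\end{equation}
whenever $\dim A=\dim B$. If some ray is equivalent to $\{0\}$, then $\rho$ can be chosen so that \eqref{born} holds for all $A,B$.
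\end{theorem}

\begin{remark}\label{sharp}
Without a null ray, \eqref{born} can fail across dimensions, so the question of \cite{LS} read literally has a negative answer. The reason is elementary. Let $\dim H=3$ and $q(a)=|\ip{a}{p}|^2$. Rank subspaces by
\[U(a)=\tfrac18-(1-q(a))^2,\quad U(a^\perp)=-U(a),\quad U(H)=-U(\{0\})=2.\]
If $a\perp b$, then $q(a)+q(b)\leq1$, so $U(a)<U(b^\perp)$. Thus $U$ is strictly increasing under inclusion. In (i) with $C\neq\{0\}$, the subspaces $A,B$ are nested or are both rays, so (i) holds. Properties (ii), (iii) and continuity are clear. By Proposition \ref{easy}, a representing state would be $\alpha P_p+\beta I$. The ties $a\sim b^\perp$ would then lie on a straight line in the coordinates $(q(a),q(b))$, whereas they form a circular arc.
\end{remark}

\section{Proofs of Section \ref{sec:main}}

\subsection{A representation result}

\begin{theorem}\label{three}
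Let $f:\PP(\R^3)\to\R$ be continuous, nonconstant and satisfy (Re). Then $f=\phi\circ q$ for a quadratic form $q$ and a strictly increasing continuous $\phi$.
\end{theorem}

\textbf{Throughout this subsection $f$ is as in Theorem \ref{three}.} Note that $-f$ satisfies the same hypotheses. We regard $f$ also as an even function on the unit sphere. A \emph{point} is a ray, and a \emph{circle} is the set $c^\perp$ of points orthogonal to some $c$. The \emph{chart} at $a$ is the central projection on the tangent plane at $a$; in it, circles are straight lines.

A \emph{pair} $(a,b)$ always consists of orthonormal vectors, and we put $a_b(t)=a\cos t+b\sin t$. Since $Ja_b(t)=b_a(-t)$, property (Re) reads
\begin{equation}\label{rev}
f(a_b(s))\leq f(a_b(t))\quad\Longleftrightarrow\quad f(b_a(-t))\leq f(b_a(-s)).
\end{equation}
In particular, on each circle $J$ exchanges the maximizers and the minimizers of $f$.

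\subsubsection{Local monotonicity}

\begin{lemma}\label{extrema}
The local maximizers of $f$ lie in the union of a circle and a point, and so do the local minimizers. In particular $f$ is not constant on any nonempty open set.
\end{lemma}
\begin{proof}
For $0<\delta<\pi/2$, let $E^+_\delta$ be the set of points $a$ such that $f\leq f(a)$ within distance $\delta$ of $a$. Define $E^-_\delta$ likewise for $-f$. If $a\in E^+_\delta$, then \eqref{rev} gives $f(b)\leq f(b_a(t))$ for $b\perp a$ and $|t|\leq\delta$. So projecting on $a^\perp$ a point within $\delta$ of this circle does not increase $f$.

Let $a,a'\in E^+_\delta$ be distinct and $c\perp a,a'$. Start from a point within $\delta$ of $c$ and project it alternately on $a^\perp$ and $a'^\perp$. The resulting points stay within $\delta$ of $c$ and converge to $c$. Hence $c\in E^-_\delta$. The same holds with the signs exchanged. Consequently, if two distinct circles each contain two points of $E^+_\delta$, their intersection belongs to $E^+_\delta$.

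Suppose there are four local maximizers, no three on a circle. They lie in a common $E^+_\delta$. Taken as a projective frame, they generate by such intersections all points with rational coordinates, so $E^+_\delta$ is dense. Two points of $E^+_\delta$ less than $\delta$ apart have the same value, so $f$ is constant, a contradiction. Finally, a set containing no such quadruple lies in the union of a circle and a point.
\end{proof}

\begin{definition}
A pair $(a,b)$ is \emph{increasing} if, for some $\varepsilon>0$ and all pairs $(a',b')$ near $(a,b)$, the map $t\mapsto f(a'_{b'}(t))$ is nondecreasing on $[-\varepsilon,\varepsilon]$. It is \emph{decreasing} if $(a,-b)$ is increasing, and \emph{monotone} if it is one or the other. A point $a$ is \emph{regular} if some pair $(a,b)$ is monotone.
\end{definition}

\begin{remark}\label{facts}
These are open conditions. In the chart at $a$, the pair $(a,b)$ is increasing when $f(z)\leq f(z')$ for all distinct $z,z'$ near $a$ such that $z'-z$ has direction near $b$. We shall use four consequences.
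\begin{enumerate}[(a)]
\item By \eqref{rev}, $(a,b)$ is increasing (decreasing) if and only if $(b,a)$ is.
\item The inequality $f(z)\leq f(z')$ is strict. Otherwise $f$ would be constant near the midpoint of $z$ and $z'$.
\item For fixed $a$, the directions $b$ with $(a,b)$ increasing are stable under positive combinations, and by (b) no two are opposite. So they form an open arc of length at most $\pi$, possibly empty.
\item Let $(z_0,v_0)$ be monotone. For $(z,v)$ near $(z_0,v_0)$ and $x$ near $f(z_0)$, the equation $f(z_v(t))=x$ has exactly one small solution, and
\[|t|\leq K\dist(z,\{f=x\})\]
with $K$ constant. Indeed, let $z^*$ be a nearest point of $\{f=x\}$, at distance $d>0$. For large $K$, the directions from $z^*$ to $z_v(\pm Kd)$ are close to $\pm v$, so the values of $f$ at these two points lie on opposite sides of $x$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{regular}
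Regular points are dense.
\end{lemma}
\begin{proof}
Let $W$ be a small open disc of unit vectors, which we may shrink at will. Let $C^+=n^\perp\cup\{a_*\}$ contain the local maximizers, and let $C^-$ be a set of the same kind containing the local minimizers. We may assume that $W$ avoids $\pm n$, $n^\perp$ and $a_*^\perp$, and likewise for $C^-$. Circles through $n$ are called meridians. Put $M(w)=\max_{w^\perp}f$, a continuous function.

\emph{Case 1: for all $w$ in an open subset of $W$, the maximum on $w^\perp$ is attained on $C^+$} (or the same holds for $-f$ and $C^-$). It is then attained at $a=w^\perp\cap n^\perp$. So $b=w\times a$ minimizes $f$ on $w^\perp$. The point $b$ is the projection of $n$ on $w^\perp$, and $w^\perp$ is the circle tangent at $b$ to the parallel around $n$. The map $w\mapsto b$ is a continuous involution off $n$ and $n^\perp$, so $b$ ranges over an open set. The direction $w$ is tangent to the meridian at $b$, so $(b,w)$ is monotone by Lemma \ref{piron}. By Remark \ref{facts}(a), $w$ is regular.

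\emph{Case 2: otherwise.} The conditions in Case 1 are closed in $w$. After shrinking $W$, no maximizer on $w^\perp$ lies in $C^+$ and no minimizer lies in $C^-$, for any $w\in W$. In particular $f$ is not constant on $w^\perp$.

When $w$ moves along a meridian, $w^\perp$ turns about a point of $n^\perp$ and sweeps a neighbourhood of each of its other points. A local maximum of $M$ along a meridian in $W$ would thus give a local maximizer of $f$ outside $C^+$. So there is none. Hence there are $w',w\in W$ on a meridian with $M(w')<M(w)$. By continuity, every $w$ in some disc $W_1\subset W$ has such a companion $w'$, and then $M\leq M(w)$ on the arc from $w'$ to $w$.

Let $a$ be a maximizer on $w^\perp$. The circles corresponding to that arc cover a one-sided neighbourhood of $a$. With the right sign of $a$, we get $f(a_w(-t))\leq f(a)$ for small $t\geq0$. By \eqref{rev},
\begin{equation}\label{up}
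f(w_a(t))\geq f(w)\qquad\text{for small }t\geq0.
\end{equation}
The same argument for $-f$ gives a disc $W_2\subset W_1$ in which each $w$ also has a minimizer $b$ on $w^\perp$ with
\begin{equation}\label{down}
f(w_b(t))\leq f(w)\qquad\text{for small }t\geq0.
\end{equation}

Shrink $W_2$ so that the angle between the rays $a$ and $b$ is bounded below. Cover the sphere by finitely many closed caps, much smaller than this bound. For two given caps and $k\in\mathbb N$, consider the set of $w\in W_2$ admitting such $a,b$ in these caps, with \eqref{up} and \eqref{down} valid on $[0,1/k]$. These sets are relatively closed and cover $W_2$. By Baire's theorem one of them has an interior point $w_0$, with directions $a_0,b_0$.

In the chart at $w_0$, take $w,w'$ near $w_0$ such that $w'-w$ has direction near that of $a_0-b_0$. The segment \eqref{up} issued from $w$ meets the segment \eqref{down} issued from $w'$, so $f(w)\leq f(w')$. Thus $w_0$ is regular.
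\end{proof}

\begin{lemma}\label{dense}
Monotone pairs are dense. Moreover, every pair which is not decreasing is a limit of increasing pairs.
\end{lemma}
\begin{proof}
Rotate a pair about its first vector by $\alpha$, then about its second by $\beta$, then about its first by $\alpha'$. These are Euler angles, so the result depends on $(\alpha,\beta,\alpha')$ through a local diffeomorphism when $0<|\beta|<\pi$.

By Lemma \ref{regular}, pairs of two regular points are dense. Let $(a,b)$ be such a pair, and suppose it is not monotone. Replacing $f$ by $-f$ if needed, it belongs to
\[\mathcal D=\{(a,b)\mid f(a_b(t_k))\geq f(a)\text{ for some sequence }t_k\downarrow0\}.\]
Choose increasing pairs $(a,v)$ and $(b,v')$. Then $v\neq\pm b$ and $v'\neq\pm a$.

Turning $b$ about $a$ towards $v$ keeps the pair in $\mathcal D$. Indeed, in the chart at $a$ we can move from $a_b(t_k)$ in the direction $v$ until we reach the new half-line, and $f$ does not decrease. By \eqref{rev}, membership in $\mathcal D$ also means $f(b_a(-t_k))\leq f(b)$. Moving from these points in the direction $-v'$ shows that turning $a$ about $b$ towards $v'$ keeps the pair in $\mathcal D$ too.

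Both rotations are allowed, in the same senses, for all pairs of $\mathcal D$ near $(a,b)$. So $\mathcal D$ contains open sets arbitrarily close to $(a,b)$. A continuous function of one variable is nondecreasing if each point is a limit from the right of points with values at least as large. Hence these open sets consist of increasing pairs, which proves the first claim.

Let $\mathcal C$ be the closed set of pairs which are not decreasing. By Remark \ref{facts}(a) and (c), each pair in $\mathcal C$ can be rotated about either of its vectors, in at least one sense and through all angles up to $1$, without leaving $\mathcal C$. The pairs for which a given sense works form a closed set.

Starting from a pair in $\mathcal C$, the first rotation gives an interval of arbitrarily small angles $\alpha$. On a subinterval, one sense works for the second rotation, which gives a rectangle of small $(\alpha,\beta)$. On a subrectangle, one sense works for the third. So $\mathcal C$ has interior points arbitrarily close to the starting pair. By the first claim, increasing pairs are dense in that interior.
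\end{proof}

\subsubsection{Level sets do not alternate}

\begin{proposition}\label{noalt}
No circle contains points $z_1,z_2,z_3,z_4$, in this cyclic order, with
\[f(z_1),\,f(z_3)<x<f(z_2),\,f(z_4)\qquad\text{for some }x\in\R.\]
\end{proposition}
\begin{proof}
Suppose there is such a circle $c^\perp$. We orient circles by the tangent $b=c\times a$ at $a$, and may assume that this agrees with the cyclic order.

\emph{Step 1: four transversal crossings.} Project the $z_i$ on nearby circles. The inequalities persist for $(c,x)$ in an open set $\mathcal U$. Let $\mathcal U_i$ be the set of $(c,x)\in\mathcal U$ for which the open arc from $z_i$ to $z_{i+1}$ (indices modulo $4$) contains a point $a$ such that:
\begin{itemize}
\item $f(a)=x$, and the pairs $(a,c)$ and $(b,c)$ are monotone;
\item $(a,b)$ is increasing if $i$ is odd, and decreasing if $i$ is even.
\end{itemize}
Each $\mathcal U_i$ is open by Remark \ref{facts}(d). It is also dense in $\mathcal U$. For odd $i$, take the last point $a$ of the arc with $f(a)=x$. The pair $(a,b)$ is not decreasing. By Lemma \ref{dense}, there are frames $(a',b',c')$ arbitrarily close to $(a,b,c)$ with $(a',b')$ increasing and the other two pairs monotone. Then $(c',f(a'))\in\mathcal U_i$. For even $i$ use $-f$.

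Fix $(c_0,x_0)\in\bigcap_i\mathcal U_i$, with crossing points $a_i^0$ and tangents $b_i^0$. From now on all variables stay in small neighbourhoods of their initial values. The letter $K$ denotes constants, and $\asymp$ means equality up to constant factors.

\emph{Step 2: a Chisini-type equation.} By (Re), the points $b_i^0$ share a value $y_0$. The equations $f=x$ and $f=y$ have unique solutions $a_i(c,x)$ and $b_i(c,y)$ on $c^\perp$ near $a_i^0$ and $b_i^0$. By Remark \ref{facts}(a) and (d), they are Lipschitz in $c$, uniformly in the level. By (Re) again,
\[\sigma(c,x):=f(c\times a_i(c,x))\]
does not depend on $i$, and
\begin{equation}\label{match}
c\times a_i(c,x)=b_i(c,\sigma(c,x)),\qquad i=1,\dots,4.
\end{equation}

\emph{Step 3: a Lipschitz scale.} For two levels $x,\tilde x$, Remark \ref{facts}(d) gives
\[d_i(c):=\dist\big(a_i(c,x),\{f=\tilde x\}\big)\asymp|a_i(c,x)-a_i(c,\tilde x)|.\]
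We claim that $d_i(c)\leq Kd_j(c)$ for all $i,j$. Put $y=\sigma(c,x)$ and rotate the circle about $b_j(c,y)$. The point $a_j(c,x)$ moves in the direction $\pm c$. Since $(a_j^0,c_0)$ is monotone, it reaches the level $\tilde x$ after an angle at most $Kd_j(c)$. The new normal $\tilde c$ satisfies $|\tilde c-c|\leq Kd_j(c)$ and $\sigma(\tilde c,\tilde x)=y$. By \eqref{match},
\[|a_i(\tilde c,\tilde x)-a_i(c,x)|=|b_i(\tilde c,y)\times\tilde c-b_i(c,y)\times c|\leq Kd_j(c),\]
which proves the claim.

Let $\hat c$ be the unit vector near $c_0$ orthogonal to $a_1(c,x)$ and $a_2(c_0,x)$. Then
\[d_i(c)\asymp d_1(c)=d_1(\hat c)\asymp d_2(\hat c)=d_2(c_0)\asymp d_1(c_0).\]
Let $u(x)$ be the oriented angle from $a_1^0$ to $a_1(c_0,x)$, a strictly increasing function of $x$. We have shown that
\begin{equation}\label{bilip}
d_i(c)\asymp|a_i(c,x)-a_i(c,\tilde x)|\asymp|u(x)-u(\tilde x)|.
\end{equation}
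Every point near $a_i^0$ is of the form $a_i(c,x)$, so $F=u\circ f$ is Lipschitz near each $a_i^0$.

The hypotheses of this step are symmetric in the $a_i$ and the $b_i$, so we get a similar scale for the levels $y$. From now on we measure $x$ and $y$ on these two scales. Then $a_i$ and $\sigma$ are Lipschitz in $(c,x)$, and
\[|\sigma(c,x)-\sigma(c,\tilde x)|\asymp|x-\tilde x|.\]

\emph{Step 4: differentiation.} The map $(c,x)\mapsto(a_i(c,x),c)$ is bi-Lipschitz onto an open set of pairs, with inverse $(a,c)\mapsto(c,F(a))$. By Rademacher's theorem, for almost every $(c,x)$ the function $\sigma$ is differentiable at $(c,x)$ and $F$ is differentiable at the four points $a_i=a_i(c,x)$. Write $b_i=c\times a_i$ and $N_i=\nabla F(a_i)$. By Step 1 and \eqref{bilip},
\begin{equation}\label{signs}
(-1)^{i+1}\ip{N_i}{b_i}>0.
\end{equation}
Rotation about $b_i$ leaves the value at $b_i$ unchanged, so
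\[t\mapsto\sigma\big(c\cos t-a_i\sin t,\ F(a_i\cos t+c\sin t)\big)\]
is constant. Differentiating at $t=0$, we find that the single vector $\Gamma=\nabla_c\sigma/\partial_x\sigma$ satisfies
\begin{equation}\label{gamma}
\ip{\Gamma}{a_i}=\ip{N_i}{c},\qquad i=1,\dots,4.
\end{equation}
By Fubini's theorem we can fix $x$ such that \eqref{signs} and \eqref{gamma} hold for almost every $c$.

\emph{Step 5: an integral identity.} Now $a_i$ and $b_i$ are Lipschitz tangent fields on a neighbourhood of $c_0$ in the sphere. By uniqueness of the crossing point, $a_i$ is constant along the circle $a_i^\perp$, whose tangent at $c$ is $b_i$. So $\partial_{b_i}a_i=0$.

Let $\psi$ be Lipschitz with compact support in this neighbourhood. For Lipschitz $\nu:\R^3\to\R^3$, the function $c\mapsto\ip{\nu(a_i)}{c}$ has derivative $\ip{\nu(a_i)}{b_i}$ along $b_i$. Integration by parts with respect to area gives
\begin{equation}\label{parts}
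\int\ip{\nu(a_i)}{c}\,\dv(\psi b_i)\,dc=-\int\psi\,\ip{\nu(a_i)}{b_i}\,dc.
\end{equation}
By approximation in $L^1$ of the image of area under $a_i$, this extends to bounded Borel $\nu$. In particular it holds with $\nu(a_i)=N_i$.

Choosing the signs of the $a_i^0$ suitably, the $a_i$ have angles $\theta_1<\dots<\theta_4<\theta_1+\pi$ in the plane $c^\perp$. Put
\[\kappa_i=\prod_{j\neq i}\frac1{\sin(\theta_i-\theta_j)}.\]
These are Lipschitz functions of $c$, and $\kappa_i$ has sign $(-1)^i$. By Lagrange interpolation, $\sum_i\kappa_iP(a_i)=0$ for every quadratic form $P$ on $c^\perp$. Since $b_i=c\times a_i$, it follows that $\sum_i\kappa_i\,a_i\otimes b_i=0$.

Take a smooth cutoff $\chi\geq0$, $\chi\not\equiv0$. Multiply the last identity by $\chi$ and take the divergence in the second factor, viewing $a_i$ as an $\R^3$-valued function. Since $\partial_{b_i}a_i=0$, we get
\[\sum_ia_i\,\dv(\chi\kappa_ib_i)=0\qquad\text{almost everywhere}.\]
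Take the inner product with $\Gamma$ and integrate. By \eqref{gamma} and \eqref{parts},
\[0=\sum_i\int\ip{N_i}{c}\,\dv(\chi\kappa_ib_i)\,dc=-\int\chi\sum_i\kappa_i\ip{N_i}{b_i}\,dc.\]
By \eqref{signs}, all four terms $\kappa_i\ip{N_i}{b_i}$ are negative almost everywhere. This is a contradiction.
\end{proof}

\subsubsection{Proof of Theorem \ref{three}}

Let $p$ be a maximizer of $f$. On a circle through $p$ and a minimizer, $r=Jp$ is also a minimizer. Let $e=p\times r$ and $\mu=f(e)$. On $r^\perp$ we have $e=Jp$, so $f\geq\mu$ there. On $p^\perp$ we have $e=Jr$, so $f\leq\mu$ there. Put $U=\{f>\mu\}$ and $L=\{f<\mu\}$. We first show that $f$ is a function of a quadratic form.

\emph{Case 1: $L$ is empty} (if $U$ is empty, use $-f$). Then $f$ is minimal on all of $p^\perp$. Let $z$ be a point off $p$ and $p^\perp$. On the circle tangent at $z$ to the parallel around $p$, we have $Jz\in p^\perp$, so $z$ is a maximizer. Apply Lemma \ref{piron} to $-f$ along spirals in the chart at $p$. It gives $f(z)\geq f(z')$ whenever $0<|z|<|z'|$. By continuity, $f$ is a function of $q=\ip{\cdot}{p}^2$.

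\emph{Case 2: $U$ and $L$ are nonempty.} The set $U$ lies in the chart at $p$, and it is convex there. Otherwise some segment with endpoints in $U$ contains a point with $f\leq\mu$. The point of its circle on $p^\perp$ also has $f\leq\mu$, which contradicts Proposition \ref{noalt} for $x$ slightly above $\mu$. Likewise $L$ is convex in the chart at $r$.

So $U$ and $L$ lift to open convex cones $\hat U,\hat L\subset\R^3$, with $\hat U$ disjoint from both $\hat L$ and $-\hat L$. Separating, we find unit vectors $n_1,n_2$ which are positive on $\hat U$, with $n_1$ negative and $n_2$ positive on $\hat L$. The form
\[q(a)=\ip{n_1}{a}\ip{n_2}{a}\]
is positive on $U$ and negative on $L$. Hence $n_1,n_2$ are independent, and $f=\mu$ on $\{q=0\}=n_1^\perp\cup n_2^\perp$.

Fix $k\neq0$ and a value $t$ taken by $f$ on $\{q=k\}$. Let $a$ maximize $|\ip{n_2}{\cdot}|$ on the compact set $S=\{q=k,\ f=t\}$. We claim that $a$ lies in the span of $n_1,n_2$. We may assume $a\neq\pm n_1$. Let $V$ be spanned by $a$ and $a\times n_1$, and let $a'$ be the ray of $P_Vn_2$, which is nonzero because $k\neq0$. Then $J_Va\perp n_1$ and $J_Va'\perp n_2$. Both $f$ and $q$ thus agree at $J_Va$ and $J_Va'$, so by (Re) $a'\in S$. Now
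\[|\ip{n_2}{a'}|=|P_Vn_2|\geq|\ip{n_2}{a}|,\]
and maximality forces equality. This means $n_2\perp a\times n_1$, which is the claim.

The span of $n_1,n_2$ contains at most two points with $q=k$. So $f$ takes at most two values on $\{q=k\}$. This set is an ellipse or a point, hence connected, and $f$ is constant on it.

\medskip

In both cases $f=\phi\circ q$, and $\phi$ is continuous by compactness. A local extremum of $\phi$ at an interior value would give a nondegenerate conic, or two circles, of local maximizers or of local minimizers of $f$. Lemma \ref{extrema} excludes this. So $\phi$ is strictly monotone, and we replace $q$ by $-q$ if it decreases. \qed

\subsection{Proof of Theorem \ref{main}}

Necessity is in Proposition \ref{easy}. For sufficiency we may assume that not all rays are equivalent. In Steps 1--3, $H$ is finite dimensional and $f$ is a continuous function inducing the order.

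A \emph{real subspace} is the real span of an orthonormal family. By Theorem \ref{three}, on each three-dimensional real subspace $f$ is a strictly increasing function of a quadratic form, possibly a constant one. By adjusting phases, two orthogonal rays and any third ray always lie in such a subspace.

\emph{Step 1: planes.} Let $V$ be a plane on which $f$ is not constant, and $a$ a maximizer on $V$. We claim that on $V$ the function $f$ is a strictly increasing function of $|\ip{\cdot}{a}|^2$. In the real case this follows from Theorem \ref{three}.

In the complex case, identify $\PP(V)$ with the Bloch sphere, with $a$ at the north pole. Its great circles are the real planes in $V$. On each of them, $f$ is either constant or a strictly decreasing function of the distance from one point. On the great circles through the poles, that point is $a$, because $Ja$ is a minimizer. So antipodal points of the equator have equal values, and $f$ is constant on the equator.

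Any other great circle meets the equator in two antipodal points of equal value. Hence $f$ is symmetric about its highest point. Two points of equal latitude lie on a great circle, so they have equal values. The claim follows.

\emph{Step 2: one normalized scale.} Let $p$ be a global maximizer and $r\perp p$ a global minimizer. By Step 1, there is an increasing bijection $u$ from the range of $f$ onto $[0,1]$ with $u\circ f=|\ip{\cdot}{p}|^2$ on the plane $p+r$. Call a plane or a real subspace \emph{calibrated} if $u\circ f$ is given on it by a Hermitian, respectively quadratic, form. Let $R$ be a three-dimensional real subspace containing orthogonal rays $a,b$.
\begin{enumerate}[(i)]
\item If $a$ maximizes and $b$ minimizes $f$ on $R$, and the plane $a+b$ is calibrated, then $R$ is calibrated. Indeed, write $f=\phi\circ q$ on $R$. On the circle through $a,b$, both $q$ and $u\circ f$ are affine in $|\ip{\cdot}{a}|^2$, and $q$ takes all its values there. So $u\circ\phi$ is affine.
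\item If $R$ is calibrated and $a$ maximizes $f$ on the plane $a+b$, then this plane is calibrated. Indeed, $u\circ f$ is affine in $|\ip{\cdot}{a}|^2$ on the circle through $a,b$, and by Step 1 on the whole plane.
\end{enumerate}
Let $V$ be any plane, $a$ a maximizer on it, and $b=Ja$. Take a three-dimensional real subspace $R_1$ containing $p,a,b$, and a minimizer $z\perp p$ on $R_1$. Take another, $R_2$, containing $p,r,z$. Using (i) and (ii) alternately, calibration passes along the chain
\[p+r,\quad R_2,\quad p+z,\quad R_1,\quad V.\]

\emph{Step 3: the form.} The function $q(\xi)=|\xi|^2u(f(\xi/|\xi|))$, with $q(0)=0$, is a Hermitian form on every plane. So it satisfies the parallelogram law. By the polarization argument of Jordan and von Neumann \cite{JN}, it is a Hermitian form on $H$. It induces the order.

\emph{Step 4: arbitrary dimension.} Fix rays $a_0\prec a_1$. On each finite dimensional subspace of dimension at least three containing them, normalize the form by $q(a_0)=0$ and $q(a_1)=1$. By Proposition \ref{easy}, the normalized forms are unique, hence consistent under inclusion. They define a Hermitian form on $H$ which induces the order, and is the only normalized one.

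By (Co), the nonempty set $\{a\mid a_0\prec a\prec a_1\}$ is open, and $0<q<1$ on it. So $q$ is bounded on a ball of $H$. By the parallelogram law it is a bounded form, and it comes from a bounded self-adjoint $Q$. \qed

\begin{proof}[Proof of Corollary \ref{chisini}]
Let $a,b$ lie in a plane $V$, and complete $(a,Ja)$ and $(b,Jb)$ by the same basis of $V^\perp$. Since $T$ takes the same value on both bases, $f(a)\leq f(b)$ implies $f(Jb)\leq f(Ja)$. The converse follows by applying this to $Jb,Ja$. So $f$ satisfies (Re), and Theorem \ref{main} applies.
\end{proof}

\appendix
\section{Appendix}

\subsection{On Piron's descent}

The following is a local form of Piron's argument \cite{Pi,CKM}. Identify the chart at a point $n$ with $\C$. The circle tangent at $z\neq0$ to the parallel around $n$ is the line $\{z(1+is)\mid s\in\R\}$.

\begin{lemma}\label{piron}
Let $O\subset\C\setminus\{0\}$ be open, and suppose $f(z)\leq f(z(1+is))$ for all $z\in O$ and $s\in\R$. Then $f$ is nondecreasing along every $C^1$ curve in $O$ on which $|z|$ has positive derivative.
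\end{lemma}
\begin{proof}
Let $z'$ follow $z$ closely on the curve. Then $z'/z=X+iY$ is close to $1$, and $X\geq1$. The roots $s,t$ of $\lambda^2-Y\lambda+1-X$ are real and small, and $z'=z(1+is)(1+it)$. Since $z(1+is)\in O$, two applications of the hypothesis give $f(z)\leq f(z')$.
\end{proof}

\subsection{Proofs of Section \ref{sec:app}}

\begin{proof}[Proof of Theorem \ref{likelihood}]
Let $a,b$ be rays in a plane $V$. By (ii), and then (i) with $C=V^\perp$,
\[a\preceq b\iff b^\perp\preceq a^\perp\iff Jb\preceq Ja.\]
By Theorem \ref{main}, the order on rays is $\preceq_Q$ for some $Q$. Put $q(A)=\tr(QP_A)$.

\emph{Equal dimensions.} Let $\dim A=\dim B$, $C=A\cap B$ and $d=\dim A-\dim C$. We show by induction on $d$ that $q$ represents the comparison of $A$ and $B$. For $d\leq1$, cancel $C$ by (i).

Let $d\geq2$ and $q(A)\leq q(B)$. Consider the subspaces $E=A'+b$, where $A'$ is a hyperplane of $A$ containing $C$ and $b$ is a ray in $B\cap C^\perp$. They form a connected family, and the induction hypothesis applies to both $(A,E)$ and $(E,B)$.

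By the theory of principal angles, $A=C\oplus a_1\oplus\dots\oplus a_d$ and $B=C\oplus b_1\oplus\dots\oplus b_d$ are orthogonal sums for suitable rays, with the planes $a_i+b_i$ mutually orthogonal. Replacing $a_i$ by $b_i$ in $A$ gives members $E_i$ of the family with
\[\frac1d\sum_iq(E_i)=q(A)+\frac{q(B)-q(A)}d\in[q(A),q(B)].\]
By connectedness, some member $E$ has $q(A)\leq q(E)\leq q(B)$. So $A\preceq E\preceq B$. Both comparisons are ties if $q(A)=q(B)$, and one is strict otherwise.

Adding a large multiple of $I$ to $Q$ and normalizing the trace gives $\rho$.

\emph{A null ray.} Let $r\sim\{0\}$. By (iii), $r$ is minimal among rays, so we can choose $Q\geq0$ with $Qr=0$. We have $Q\neq0$, since otherwise all rays are null and (i) gives $H\sim\{0\}$. Note that (i) and (iii) make $\preceq$ monotone under inclusion.

Let $\dim A<\dim B=l$. We argue by induction on $l-\dim A$. Choose $D\subset r^\perp$ maximizing $q$ among all subspaces of dimension $l-1$. If $q(B)>q(D)$, then
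\[B\succ D+r\sim D\succeq A\qquad\text{and}\qquad q(B)>q(A).\]
Otherwise, consider $q$ on the subspaces of $r^\perp$ of dimension $l-1$. Its minimum there is the sum of the $l$ smallest eigenvalues of $Q$, which is at most $q(B)$, and its maximum is $q(D)$. By connectedness, one such subspace $B'$ has $q(B')=q(B)$. Then $B\sim B'+r\sim B'$, and the induction hypothesis, or the case of equal dimensions, applies to $(A,B')$. Hence $\rho=Q/\tr Q$ satisfies \eqref{born} for all $A,B$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BB} W. Blaschke and G. Bol. \emph{Geometrie der Gewebe}. Springer, 1938.
\bibitem{Ch} O. Chisini. Sul concetto di media. \emph{Periodico di Matematiche}, 4:106--116, 1929.
\bibitem{CKM} R. Cooke, M. Keane and W. Moran. An elementary proof of Gleason's theorem. \emph{Math. Proc. Cambridge Philos. Soc.}, 98:117--128, 1985.
\bibitem{De54} G. Debreu. Representation of a preference ordering by a numerical function. In \emph{Decision Processes}, 159--165. Wiley, 1954.
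\bibitem{De60} G. Debreu. Topological methods in cardinal utility theory. In \emph{Mathematical Methods in the Social Sciences}, 16--26. Stanford University Press, 1960.
\bibitem{DM} A. Doldi and M. Maggis. On conditional Chisini means and risk measures. arXiv preprint, 2022.
\bibitem{FL} T. Fritz and M. Leifer. Plausibility measures on test spaces. arXiv:1505.01151, 2015.
\bibitem{Gl} A. M. Gleason. Measures on the closed subspaces of a Hilbert space. \emph{J. Math. Mech.}, 6:885--893, 1957.
\bibitem{JN} P. Jordan and J. von Neumann. On inner products in linear, metric spaces. \emph{Ann. of Math.}, 36:719--723, 1935.
\bibitem{LS} E. Lehrer and E. Shmaya. A qualitative approach to quantum probability. \emph{Proc. R. Soc. A}, 462:2331--2344, 2006. Section numbers refer to the preprint \emph{A subjective approach to quantum probability}, arXiv:quant-ph/0503066.
\bibitem{Mu92} S. A. Mutangadura. Implementation of comparative probability by states. \emph{Publ. Res. Inst. Math. Sci.}, 28:315--327, 1992.
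\bibitem{Mu96} S. A. Mutangadura. Comparative probability on von Neumann algebras. \emph{Proc. Amer. Math. Soc.}, 124:907--918, 1996.
\bibitem{Oc} W. Ochs. Gleason measures and quantum comparative probability. In \emph{Quantum Probability and Applications II}, Lecture Notes in Math. 1136. Springer, 1985.
\bibitem{Pi} C. Piron. \emph{Foundations of Quantum Physics}. Benjamin, 1976.
\end{thebibliography}
\end{document}
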